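\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\gr}{\mathsf{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A dichotomy for noncommutative projective lines]{A dichotomy for noncommutative projective lines over division rings}
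\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryder showed that the complement of the point scheme of a noncommutative projective line over a pair of fields is a Dedekind domain which is either simple or finite over its center. We prove a dichotomy for all tame bimodules, of type $(2,2)$ or $(1,4)$, over arbitrary division rings of any characteristic. Either there are at most two prime normal families, and inverting them gives a simple Dedekind domain, or the primes are the points of a commutative curve and every complement is finite over a polynomial ring in a central variable. When the division rings are finite over their centers, the first case occurs exactly for non-algebraic bimodules, and the primes are the components of a canonical point scheme of degree 2. We also show that Ryder's rings are not Morita equivalent to principal ideal domains.
\end{abstract}

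\maketitle

\section{Introduction}
A bimodule $V$ over division rings $D_0$ and $D_1$ has a noncommutative symmetric algebra $A=\bbS^{nc}(V)$, in the sense of Van den Bergh \cite{VdB}, and hence a noncommutative projective line $\PP^{nc}(V)$ \cite{CN1,CN2,Ny}. We consider the \emph{tame} bimodules, those of dimension type $(2,2)$ or $(1,4)$ (Definition \ref{def:tame}). Let $Z_i$ be the center of $D_i$, and let $k=Z_0\cap Z_1\subset\End(V)$ be the largest subfield acting centrally on $V$. The bimodule is \emph{algebraic} if $[D_0:k]<\infty$. In that case $\PP^{nc}(V)$ is known to be finite over a commutative curve, whose points parametrise the simple regular representations of $V$ \cite{BGL,CB,Ku}.

Much less is known for non-algebraic bimodules. Suppose that $D_0$ and $D_1$ are fields of characteristic $\neq2$ and that $V$ has type $(2,2)$. Chan and Nyman \cite{CN1} found a normal family $g$ in $A$, which cuts out the \emph{point scheme} of $\PP^{nc}(V)$. For simple $V$, Ryder \cite[Theorems 1.2 and 1.4]{Ry} proved that the ring $A[g^{-1}]_{00}$ is a Dedekind domain, which is finite over its center if $V$ is algebraic and simple otherwise. His proof of simplicity rests on the Galois theory of the two quadratic field extensions which define $V$.

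We remove the restrictions on the characteristic, on the type, and on the division rings. In this generality there may be no point scheme at all, so we study all normal families at once. The ideal $\fx$ generated by a normal family $x$ will be called an \emph{effective divisor}. Effective divisors factor uniquely into \emph{primes}. For $\fx\neq A$ we put $R_\fx=A[x^{-1}]_{00}$. These rings have a common division ring of fractions $\KK$, the function field of $\PP^{nc}(V)$, whose center we call $Z$.

\begin{theorem}\label{thm:main}
Let $V$ be a tame bimodule over arbitrary division rings. Every $R_\fx$ is a Dedekind domain of linear growth over $D_0$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $Z=k$, and there are at most two primes. The ring $R_\fx$ is simple if and only if each of them divides $\fx$.
\item[(b)] $Z$ is a function field in one variable over $k$, the primes are in bijection with the places of $Z/k$, and $[Z_0:k]<\infty$. Every $R_\fx$ is a finite module over a polynomial ring $D_0[z]$ with $z$ central.
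\end{itemize}
\end{theorem}

The bound in (a) is optimal. Each of the numbers $0$, $1$ and $2$ occurs, and the degrees of the primes admit no bound (Section \ref{sec:ex}). The two cases can be distinguished using only the $D_0$-bimodules $A_{0,2n}$. We call a subbimodule a \emph{line} if it has dimension 1 on both sides.

\begin{theorem}\label{thm:crit}
A prime exists if and only if some $A_{0,2n}$ with $n>0$ contains a line. Case \textup{(b)} holds if and only if some $A_{0,2n}$ contains two distinct isomorphic lines.
\end{theorem}

If $D_0$ is finite over its center, the dichotomy takes the same form as Ryder's.

\begin{theorem}\label{thm:point}
If $[Z_0:k]=\infty$, then there is a canonical effective divisor $\fg$ of degree $2$, every prime divides $\fg$, and $R_\fg$ is simple. If $D_0$ is finite over its center, then
\begin{itemize}
\item $V$ is algebraic $\Longleftrightarrow$ \textup{(b)} holds, and then every $R_\fx$ is finite over its center;
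\item $V$ is non-algebraic $\Longleftrightarrow$ \textup{(a)} holds, and then $R_\fg$ is simple with center $k$.
\end{itemize}
\end{theorem}

Ryder suggests that his simple Dedekind domains are neither skew polynomial nor skew Laurent rings, and notes that they are not of this form over $D_0$. We confirm this over every coefficient ring.

\begin{theorem}\label{thm:class}
Let $V$ be simple of type $(2,2)$ over fields. Then $\mathrm{K}_0(R_\fg)\cong\Z\oplus\Z/2$, so $R_\fg$ is not Morita equivalent to a principal ideal domain. It is not isomorphic to $T[t;\psi,\partial]$ or $T[t^{\pm1};\psi]$ for any ring $T$ and automorphism $\psi$.
\end{theorem}

Some special cases of Theorems \ref{thm:main}--\ref{thm:point} are known besides those above. Non-simple bimodules lead to skew polynomial rings \cite{Ri}, whose ideals and centers were described by Cauchon \cite{Ca}. The passage from a line to a two-sided ideal is modelled on the theory of semi-invariant polynomials \cite{LLLM}. For quasi-ruled surfaces, whose generic fibres have type $(2,2)$ over function fields of curves, Rains \cite{Ra} gave a construction by double covers in all characteristics and computed the center in the semicommutative case. The new case is that of simple bimodules in general, where we have neither a skew polynomial ring nor a double cover to work with.

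Our argument starts with a dimension count, in the spirit of Darboux's construction of a first integral from invariant curves. Three primes yield a non-constant function which commutes with $D_0$. This function turns out to be algebraic over $Z$, and its norm is the central element we need. Section 2 develops the background, and Section 3 treats divisors and their complements. Section 4 constructs $\fg$ and proves Theorem \ref{thm:class}. Section 5 proves Theorems \ref{thm:main} and \ref{thm:crit}, and Section 6 contains Theorem \ref{thm:point} and the examples.

\section{Tame bimodules and noncommutative $\PP^1$'s}
In this section we fix notation and construct the ring of fractions of $A$. Subscripts on $D_i$ and $Z_i$ are read modulo 2, and unadorned tensor products are over the appropriate $D_i$.

\subsection{Noncommutative symmetric algebras}
Put $V_0=V$, and define $D_i$-$D_{i+1}$-bimodules $V_i$ for $i\in\Z$ by letting $V_{i+1}$ be the right dual of $V_i$ and $V_{i-1}$ its left dual.

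\begin{defn}\label{def:tame}
The bimodule $V$ is \emph{tame} if the left and right dimensions of each $V_i$ are finite and have product 4.
\end{defn}

These are the 2-periodic bimodules of type $(2,2)$ or $(1,4)$ in the terminology of \cite{Ny}. We do not assume $V\cong V^{**}$. If the $D_i$ are finite over their centers, the condition need only be checked for $i=0$. Indeed, for a simple bimodule $U$ the ring $Z_0Z_1\subset\End(U)$ is a field. As $U$ and $U^*$ have the same dimension over $Z_1$, they have the same dimension over this field, and hence over $Z_0$. The same applies to left duals.

From now on $V$ is tame. After replacing $V$ by $V_1$, which only shifts indices, we may assume that its right dimension is at most 2. Put $\rho_i=2$ if $V$ has type $(1,4)$ and $i$ is odd, and $\rho_i=1$ otherwise. Then $V_i$ has right dimension $2\rho_i/\rho_{i+1}$.

Let $h_i\in V_i\otimes V_{i+1}=\End_{D_{i+1}}(V_i)$ be the identity, so $h_i=\sum_sv_s\otimes v_s^*$ for dual bases. The $\Z$-indexed algebra $A=\bigoplus_{i\leq j}A_{ij}$ is generated by $A_{ii}=D_i$ and $A_{i,i+1}=V_i$, with relations $h_i=0$. We write $e_i$ for the unit of $A_{ii}$. By \cite[Theorem 3.4 and Corollary 3.5]{Ny}, for $j>i$ we have the exact Euler sequences
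\begin{equation}\label{eq:euler}
\begin{gathered}
0\to A_{i,j-2}\xrightarrow{\,\cdot h_{j-2}\,}A_{i,j-1}\otimes V_{j-1}\to A_{ij}\to0,\\
0\to A_{i+2,j}\xrightarrow{\,h_i\cdot\,}V_i\otimes A_{i+1,j}\to A_{ij}\to0.
\end{gathered}
\end{equation}
By induction, for $j\geq i-1$,
\begin{equation}\label{eq:dim}
\dim(A_{ij})_{D_j}=(j-i+1)\rho_i/\rho_j,\qquad \dim{}_{D_i}(A_{ij})=(j-i+1)\rho_j/\rho_i.
\end{equation}

Modules are graded right modules, and a module is \emph{free} if it is a direct sum of modules $e_iA$. The \emph{socle} of $M$ is spanned by the $m\in M_j$ with $mV_j=0$. A submodule $N\subset e_iA$ is \emph{saturated} if $e_iA/N$ has zero socle. The next result also holds on the left, by symmetry.

\begin{propn}\label{prop:free}
A submodule $N\subset e_iA$ is saturated if and only if it is free, and then $N\cong\bigoplus_se_{j_s}A$ with $\sum_s\rho_{j_s}\leq\rho_i$. Every submodule of $e_iA$ agrees in large degrees with a saturated one containing it, and $A$ is noetherian.
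\end{propn}
\begin{proof}
The first sequence in \eqref{eq:euler} gives a free resolution of length 2 of the simple left module $S_j$ concentrated in degree $j$. It identifies $\Tor_2(M,S_j)$ with the socle of $M$ in degree $j-2$. Now $\Tor_1(N,S_j)=\Tor_2(e_iA/N,S_j)$, and by Nakayama's lemma $N$ is free exactly when these groups all vanish. The inequality follows from \eqref{eq:dim}.

For any $N$, the $a\in A_{ij}$ with $aA_{jl}\subset N$ for $l\gg0$ span a saturated submodule, the \emph{saturation} of $N$. It is finitely generated, so it agrees with $N$ in large degrees. Hence $N$ is finitely generated too.
\end{proof}

It follows that every finitely generated module $M$ has a finite resolution by finitely generated free modules. Thus there are integers $\rk M$ and $c(M)$ with
\begin{equation}\label{eq:hilb}
\rho_j\dim M_j=j\rk M+c(M)\qquad(j\gg0).
\end{equation}
We have $\rk e_iA=\rho_i$, and non-zero submodules of $e_iA$ have positive rank.

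\subsection{The ring of fractions}
Let $\mathcal C$ be the quotient of the category $\gr A$ of finitely generated modules by the modules of rank 0. Put $Q_{ij}=\Hom_{\mathcal C}(e_jA,e_iA)$. Then $A$ is a subalgebra of $Q=\bigoplus Q_{ij}$. For $q\in Q_{ij}$, the submodule $\{a\in e_jA\mid qa\in A\}$ has rank $\rho_j$, and $q=0$ if $q$ kills a submodule of this rank.

If $\rho_l=1$, then $e_lA$ is simple in $\mathcal C$, and $(e_iA)_{\geq l}$ is a quotient of a sum of copies of $e_lA$ for $l\geq i$. So $e_iA\cong(e_0A)^{\rho_i}$ in $\mathcal C$. Consequently $\KK:=Q_{00}$ is a division ring, and $Q_{ij}$ may be identified with the $\rho_i\times\rho_j$ matrices over $\KK$.

\begin{lemma}\label{lem:sat}
Let $q\in Q_{ij}$. If $qV_j$ or $V_{i-1}q$ is zero, then $q=0$. If either is contained in $A$, then $q\in A$.
\end{lemma}
\begin{proof}
If $qV_j=0$, then $q$ kills a submodule of full rank. If $V_{i-1}q=0$, then $qa=0$ whenever $qa\in A$, because $A$ has zero left socle. In both cases $q=0$.

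If $qV_j\subset A$, then $qh_j\in A_{i,j+1}\otimes V_{j+1}$ maps to zero in $A_{i,j+2}$. By \eqref{eq:euler} it equals $ah_j$ for some $a\in A_{ij}$. Then $(q-a)V_j=0$, so $q=a$. The other case uses the second Euler sequence in the same way.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $N\subset e_iA$ have rank $1$ and be stable under a division subring $D'\subset Q_{ii}$. Then for some constant $c$ we have $\dim_{D'}N_j\geq(j-c)\rho_j$ for $j\gg0$. In particular, every non-zero element of $Q_{ii}$ which commutes with $D_i$ is invertible.
\end{lemma}
\begin{proof}
The saturation of $N$ is $aA\cong e_lA$ for some $a\in A_{il}$ with $\rho_l=1$. It is $D'$-stable by Lemma \ref{lem:sat}, so $D'a\subset aD_l$. Hence $D'$ acts on $aA_{lj}\cong A_{lj}$ through a homomorphism $D'\to D_l$, and the bound follows from \eqref{eq:dim}.

If $q\neq0$ commutes with $D_i$ and is not invertible, then $\rho_i=2$ and the kernel of $q$ on $e_iA$ is a $D_i$-stable submodule of rank 1. This contradicts the bound, since $\dim_{D_i}A_{ij}=(j-i+1)\rho_j/2$.
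\end{proof}

\section{Complements of divisors are noncommutative affine curves}
We now describe the saturated two-sided ideals of $A$ and show that each $R_\fx$ is a Dedekind domain. Proposition \ref{prop:div} and Theorem \ref{thm:ded} extend \cite[Section 4]{Ry}. The use of translation functions below is taken from there.

\subsection{Divisors}
\begin{defn}
A \emph{fractional normal family} of degree $\delta\in\Z$ is a family $x$ of invertible elements $x_i\in Q_{i,i+\delta}$ with $x_iA_{i+\delta,j+\delta}=A_{ij}x_j$ for all $i,j$. If all $x_i$ lie in $A$, then $x$ is a \emph{normal family} and the ideal $\fx=xA=Ax$ is an \emph{effective divisor} of degree $\delta$.
\end{defn}

Invertibility just means $x_i\neq0$ in type $(2,2)$. In type $(1,4)$ it forces $\delta$ to be even.

\begin{propn}\label{prop:div}
A non-zero two-sided ideal $I$ of $A$ is an effective divisor if and only if it is saturated on both sides.
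\end{propn}
\begin{proof}
An effective divisor is free on both sides, hence saturated. Conversely, suppose $I$ is saturated, and let $P=\{i\mid\rho_i=1\}$. As $A$ has zero left socle, $e_lI\neq0$ for all $l\ll0$. Given $i$, choose such an $l\in P$ with $l<i$. By left saturation, multiplication by a left basis of $A_{li}$ embeds $e_iA/e_iI$ in a finite sum of copies of $e_lA/e_lI$. The latter has rank 0, so $e_iI$ is free of rank $\rho_i$. Symmetrically, $Ie_j$ is free of rank $\rho_j$.

For $i,j\in P$ we may therefore write $e_iI=x_iA$ and $Ie_j=Ay_j$, where $x_i\in A_{i,t(i)}$, $y_j\in A_{s(j),j}$ and $s,t:P\to P$. Take $j=t(i)$ and $i'=s(j)$. Then $x_iD_j=I_{ij}=A_{ii'}y_j$, so $i'\geq i$. Since $y_jD_j\subset D_{i'}y_j$, the ring $D_j$ acts on $A_{ii'}y_j\cong A_{ii'}$ through a homomorphism $D_j\to D_{i'}$. Comparing right dimensions gives $1\geq i'-i+1$. Thus $st$ is the identity, and symmetrically so is $ts$.

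If $i<i'$ and $t(i')\leq t(i)$, then $I_{i',t(i)}$ is both non-zero and equal to $A_{i'i}y_{t(i)}=0$. So $t$ is an increasing bijection of $P$, that is, $t(i)=i+\delta$ for some $\delta$.

Now let $\rho_i=2$. For $j\in P$ we have $I_{ij}=A_{i,j-\delta}y_j$ and $y_jD_j=D_{j-\delta}y_j$. Hence $I_{ij}=0$ for $j\leq i+\delta$, and $I_{ij}$ has right dimension $2(j-\delta-i+1)$ otherwise. If $e_iI\cong e_aA\oplus e_bA$ with $a,b\in P$, then $a,b>i+\delta$, and this dimension would be at most $2(j-\delta-i)$ for large $j$. So $e_iI$ is free on one generator $x_i$, and the dimension shows that $x_i\in A_{i,i+\delta}$. Symmetrically, $Ie_{i+\delta}$ is free on some $y_{i+\delta}\in A_{i,i+\delta}$.

For every $i$ we now have $x_i\in I_{i,i+\delta}=D_iy_{i+\delta}$, so $Ie_{i+\delta}=Ax_i$. Thus $x$ is normal. Each $x_i$ defines an injection between modules of the same rank, so it is invertible in $Q$.
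\end{proof}

The bimodules $xA\subset Q$, for $x$ a fractional normal family, form a group under multiplication with identity $A$. Let $\Div$ be the subgroup generated by the effective divisors, and let $\Div^0$ be the kernel of $\deg:\Div\to\Z$. The only effective divisor of degree 0 is $A$. A \emph{prime} is a maximal element among the effective divisors other than $A$.

\begin{lemma}
The group $\Div$ is free abelian on the primes.
\end{lemma}
\begin{proof}
Let $\fp$ be prime and let $\fa\not\subset\fp$ be effective. By Proposition \ref{prop:div}, $\fa\cap\fp$ is an effective divisor, so it equals $\fa\fb$ with $\fb\neq A$ effective. From $\fa\fp\subset\fa\fb$ we get $\fp\subset\fb$, and so $\fa\cap\fp=\fa\fp$. It follows that primes commute. It also follows that $\fa\fc\subset\fp$, with $\fc$ effective, implies $\fc\subset\fp$. Factorisations exist by induction on the degree, and the last property makes them unique.
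\end{proof}

Write $\fa=\prod\fp^{v_\fp(\fa)}$. Then $\fa\subset\fb$ if and only if $v_\fp(\fa)\geq v_\fp(\fb)$ for all $\fp$. The intersection of two divisors is a divisor, obtained by taking the maximum of the exponents.

Put $\Gamma(\fa)=\fa_{00}\subset\KK$. If $\fa=Ax$ has degree $-d$, then $\Gamma(\fa)=A_{0d}x_d$. Therefore
\begin{equation}\label{eq:RR}
\dim_{D_0}\Gamma(\fa)=\max(1-\deg\fa,0),\qquad\Gamma(\fa)\Gamma(\fb)\subset\Gamma(\fa\fb),
\end{equation}
and the inclusion is an equality when $\deg\fa,\deg\fb\leq0$. If $\fa\in\Div^0$, then $\Gamma(\fa)=D_0u=uD_0$ for each non-zero $u\in\Gamma(\fa)$. We call such a $u$ a \emph{generator} of $\fa$. It satisfies
\begin{equation}\label{eq:gen}
u\in\Gamma(\fb)\iff\fa\subset\fb,
\end{equation}
because $\Gamma(\fa\cap\fb)\neq0$ forces $\deg(\fa\cap\fb)\leq0$.

\subsection{$R_\fx$ is a Dedekind domain}
Let $\fx=xA\neq A$ be effective of degree $\delta$. Put $\Lambda=A[x^{-1}]=\bigcup_n\fx^{-n}$, so that $R_\fx=\Lambda_{00}=\bigcup_n\Gamma(\fx^{-n})$. By \eqref{eq:RR}, the ring $R_\fx$ is generated by $\Gamma(\fx^{-1})$, and $\Gamma(\fx^{-1})^n$ has dimension $n\delta+1$ over $D_0$. This is the linear growth in Theorem \ref{thm:main}. Recall that a \emph{Dedekind domain} is a hereditary noetherian domain whose non-zero two-sided ideals are invertible \cite[\S5.2]{MR}.

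\begin{theorem}\label{thm:ded}
The ring $R_\fx$ is a Dedekind domain with ring of fractions $\KK$. The map $\fa\mapsto R_\fx(\fa):=\bigcup_n\Gamma(\fa\fx^{-n})$ is a bijection from the effective divisors coprime to $\fx$ to the non-zero ideals of $R_\fx$.
\end{theorem}
\begin{proof}
Choose $m,n\geq0$ with $i\leq j+m\delta\leq i+n\delta$. Then
\[\Lambda_{ij}\Lambda_{ji}\supset A_{i,j+m\delta}A_{j+m\delta,i+n\delta}\,x^{-n}\ni e_i.\]
So $\Lambda$ is strongly graded. In particular $\gr\Lambda$ is equivalent to the category of finitely generated $R_\fx$-modules, and each $\Lambda_{l0}$ is finitely generated projective.

Let $J\neq0$ be a right ideal. The submodule $N=J\Lambda\cap e_0A$ is saturated, because $x$ is invertible in $\Lambda$, and $N\Lambda=J\Lambda$. By Proposition \ref{prop:free}, $N=aA$ with $a\in A_{0l}$ and $\rho_l=1$. Hence $J=a\Lambda_{l0}$ is finitely generated projective. The same holds for left ideals. Each element of $\KK$ has the form $ab^{-1}$ with $a,b\in A_{0,n\delta}$ for some $n$, so $\KK$ is the ring of fractions of $R_\fx$.

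If $J$ is two-sided, then $\fa=\Lambda J\Lambda\cap A$ is saturated on both sides. It is therefore an effective divisor, and $J=R_\fx(\fa)$. By \eqref{eq:RR}, the map $R_\fx(-)$ is multiplicative on $\Div$, so $J$ is invertible. Finally, $R_\fx(\fa)=R_\fx$ if and only if $1$ lies in both $R_\fx(\fa)$ and $R_\fx(\fa^{-1})$. By \eqref{eq:gen}, this means that $\fa$ involves only primes dividing $\fx$.
\end{proof}

\subsection{Constructing divisors}
\begin{lemma}\label{lem:bound}
Let $0\neq a\in A_{0d}$ with $d>0$ even. Suppose that $D_0a\subset aD_d$ or that $V$ is algebraic. Then there is a normal family $x$, necessarily of positive degree, with $x_0\in aA$.
\end{lemma}
\begin{proof}
Put $M_j=(e_0A/aA)_j$ for $j\geq d$. For $j>d$, the sequence
\begin{equation}\label{eq:refl}
0\to M_{j-1}\to M_j\otimes V_j\to M_{j+1}\to0
\end{equation}
is exact by \eqref{eq:euler}. For $j\leq d$, define $M_{j-1}$ by descending recursion as the kernel of $M_j\otimes V_j\to M_{j+1}$. Let the multiplication $M_{j-1}\otimes V_{j-1}\to M_j$ be adjoint to the inclusion. This gives a module $M=\bigoplus_{j\in\Z}M_j$ with zero socle.

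We claim that $M_{j-1}V_{j-1}=M_j$ for all $j$. If not, take the largest $j$ for which this fails, and write $M_j=M_{j-1}V_{j-1}\oplus M'$. By \eqref{eq:refl}, the module $M_{\geq j}$ is generated by $M_j$, and its relations are generated by $M_{j-1}\subset(M_{j-1}V_{j-1})\otimes V_j$. So $M'\otimes e_jA$ is a direct summand of $M_{\geq j}$. This is impossible, since $M_{\geq j}$ has rank 0.

The annihilator $\fx$ of $M$ is left saturated by the claim, and right saturated because $M$ has zero socle. By hypothesis, $D_0$ or $k$ acts on $M_{\geq d}$ by endomorphisms, and $M_d$ has a finite basis $m_1,\ldots,m_s$ over it. Then $e_d\fx$ is the kernel of the map $e_dA\to(M_{\geq d})^s$ defined by the $m_i$, which is non-zero by rank. So $\fx=xA$ for a normal family $x$, of degree $\delta$ say. We have $x_0A_{\delta,d+\delta}=A_{0d}x_d\subset aA$, and $aA$ is saturated, so $x_0\in aA$.
\end{proof}

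\section{The point scheme}
Let $F=Z_0Z_1$ be the commutative subring of $\End(V)$ generated by the two centers. By duality $F$ acts faithfully on every $V_i$, extending the actions of $Z_0$ and $Z_1$. Thus $V_i$ is a $B_i$-$B_{i+1}$-bimodule, where $B_i=D_i\otimes_{Z_i}F$. We show that $F$ takes over the role of the double cover in \cite{CN1,Ra}.

\subsection{The canonical divisor of degree 2}
\begin{lemma}\label{lem:F}
We have $[F:Z_i]\leq4$. If $F\neq Z_0,Z_1$, then $[F:Z_0]=[F:Z_1]=2$ and each $V_i$ is an invertible $B_i$-$B_{i+1}$-bimodule.
\end{lemma}
\begin{proof}
Put $n_i=[F:Z_i]$. As $D_i$ is central simple over $Z_i$, we have inclusions
\[B_i\subset\End_{B_{i+1}}(V_i)\subset\End_{D_{i+1}}(V_i)=V_i\otimes V_{i+1}.\]
The last space has left dimension 4, so $n_i\leq4$. Now suppose $n_0,n_1\geq2$.

If $F$ is a field, then $B_{i+1}$ is simple artinian, so $V_i\otimes B_{i+1}\cong V_i^{n_{i+1}}$ as right $B_{i+1}$-modules. Applying $\Hom_{B_{i+1}}(-,V_i)$ gives
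\[4=n_{i+1}\dim_{D_i}\End_{B_{i+1}}(V_i)\geq n_{i+1}n_i.\]
Hence $n_0=n_1=2$ and $B_i=\End_{B_{i+1}}(V_i)$, so $V_i$ is invertible.

Otherwise $F$ contains an element $f\neq0,1$ with $f^2=f$ or $f^2=0$. Then $V_i$ has type $(2,2)$, and $fV_i$ and $V_i/fV_i$ have dimension 1 on both sides. The maps between two such bimodules form a space of dimension at most 1 over either center. If $f^2=f$, this gives $F=Z_if\oplus Z_i(1-f)$. If $f^2=0$, each $f'\in F$ acts on $fV_i=\ker f$ as a scalar $a\in Z_i$. Then $f'-a$ factors through a map $V_i/fV_i\to fV_i$, so $F=Z_i\oplus Z_if$. The same holds for $Z_{i+1}$. In both cases $V_i$ is free of rank 1 over $B_i$ and over $B_{i+1}$ on a common generator, so it is invertible.
\end{proof}

Suppose $F\neq Z_0,Z_1$. Let $\tau_l$ be the automorphism $f\mapsto\mathrm{tr}_{F/Z_l}(f)-f$ of $F$. It satisfies $\tau_l^2=1$, and may be the identity in characteristic 2. Let $\overline A$ be the quotient of the tensor algebra on the $V_i$ by the relations
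\begin{equation}\label{eq:rel}
fv\otimes v'=v\otimes\tau_l(f)v'\qquad(f\in F,\ v\in V_{l-1},\ v'\in V_l).
\end{equation}
For $j>i$, the component $\overline A_{ij}$ is the tensor product of $V_i,\ldots,V_{j-1}$ over the rings $B_l$, twisted by the $1\otimes\tau_l$. So it is an invertible $B_i$-$B_j$-bimodule.

\begin{propn}\label{prop:g}
Suppose $F\neq Z_0,Z_1$. Then $\overline A=A/\fg$ for an effective divisor $\fg$ of degree $2$. It is generated by a normal family $g$ in which $g_i$ commutes with $D_i=D_{i+2}$.
\end{propn}
\begin{proof}
Write $F=Z_l[f]$. In $F\otimes_{Z_l}F$, the annihilator of $f\otimes1-1\otimes f$ is generated by $f\otimes1-1\otimes\tau_l(f)$. Since $V_{l-1}$ and $V_l$ are projective over $B_l$, the module $V_{l-1}\otimes V_l=\End_{D_l}(V_{l-1})$ is projective over $F\otimes_{Z_l}F$. So the relations \eqref{eq:rel} span exactly the endomorphisms commuting with $f$, namely $\End_{B_l}(V_{l-1})=B_{l-1}h_{l-1}$.

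Hence $\overline A=A/\fg$, where $\fg$ is generated by the non-zero elements $g_i=f_ih_i$ with $f_i\in F\setminus Z_i$. These commute with $D_i$. Tensoring with an invertible bimodule is faithfully exact, so $\overline A$ has zero socle on both sides. By Proposition \ref{prop:div}, $\fg$ is an effective divisor, and its degree is 2.
\end{proof}

For simple $V$ of type $(2,2)$ over fields of characteristic $\neq2$, this is the family $g$ of \cite{CN1,Ry}.

\subsection{$R_\fg$ is not a skew polynomial ring}
\begin{proof}[Proof of Theorem \ref{thm:class}]
Here $V=F$ is a field and $B_i=F$. Put $\Lambda=A[g^{-1}]$, so $\mathrm K_0(R_\fg)$ is the Grothendieck group of $\gr\Lambda$. The category $\gr\Lambda$ is the quotient of $\gr A$ by the modules killed by a power of $\fg$.

A finitely generated module $M$ killed by $\fg$ has the form $P/N$, with $P$ a finite sum of modules $e_i\overline A$. For $j\gg0$ the space $P_j$ is an $F$-vector space, and $N_j=N_{j-1}V_{j-1}$ is an $F$-subspace. So $\rk M=0$ and the constant $c(M)$ of \eqref{eq:hilb} is even. Thus $(\rk,c)$ induces a homomorphism $\mathrm K_0(R_\fg)\to\Z\oplus\Z/2$. It sends $[e_0\Lambda]$ and $[e_1\Lambda]$ to $(1,1)$ and $(1,0)$.

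These two classes generate $\mathrm K_0(R_\fg)$, since $e_i\Lambda\cong e_{i+2}\Lambda$. The Euler sequence gives $2[e_1\Lambda]=2[e_0\Lambda]$. So the homomorphism is an isomorphism. A ring Morita equivalent to a principal ideal domain has $\mathrm K_0\cong\Z$.

As $\overline A$ is a domain, the filtration $\Gamma(\fg^{-n})$ defines an additive degree function on $R_\fg$. Hence the units of $R_\fg$ are $D_0^\times$, and the powers of any element outside $D_0$ are independent over $D_0$. If $R_\fg=T[t^{\pm1};\psi]$, then $t\in D_0$, so $1+t$ is a unit, which is absurd. If $R_\fg=T[t;\psi,\partial]$, then $D_0\subset T$. For $s\in T\setminus D_0$ the elements $s^it^j$ would be left independent over $D_0$, contradicting linear growth. So $T=D_0$, and $R_\fg$ is a principal ideal domain. This has been excluded.
\end{proof}

\section{The center of the function field}
This section proves Theorems \ref{thm:main} and \ref{thm:crit}. We first show that three primes force $Z\neq k$, and then determine $Z$ in that case.

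\subsection{Principal divisors}
Each $z\in Z$ extends uniquely to a family $z_i\in Q_{ii}$ which commutes with all of $Q$. Let $z\neq0$. The ideal $\{a\in A\mid za\in A\}$ is non-zero, and it is saturated on both sides by Lemma \ref{lem:sat}. So it is an effective divisor. It follows that $(z):=zA$ lies in $\Div^0$, with generator $z$. We call such divisors \emph{principal}. The field $k$ acts centrally on $A$, so $k\subset Z$. We have $(z)=A$ if and only if all $z_i$ lie in $Z_i$, that is, if and only if $z\in k$. By \eqref{eq:gen}, $Z\cap D_0=k$.

\begin{lemma}\label{lem:index}
Let $\fx$ be effective of degree $d>0$, and let $u\in\Gamma(\fx^{-1})$ have powers which are left independent over $D_0$. Let $E$ be the division ring generated by $D_0$ and $u$, and let $C$ be its centraliser in $\KK$. Then
\[[C:Z]\leq\dim{}_E\KK\leq d.\]
The hypothesis holds, for a suitable $\fx$, whenever $u$ generates a non-trivial $\fa\in\Div^0$.
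\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_s\in\KK$ be left independent over $E$. After multiplying on the right by a common denominator, we may assume they lie in some $\Gamma(\fx^{-c})$. The elements $u^jq_i$ with $0\leq j\leq m$ are left independent over $D_0$ and lie in $\Gamma(\fx^{-m-c})$. So $s(m+1)\leq(m+c)d+1$ for all $m$, and $s\leq d$.

The ring $C\otimes_Z\KK^{op}$ is simple, so it embeds in $\End({}_E\KK)$. Comparing dimensions over $\KK$ gives $[C:Z]\leq\dim{}_E\KK$.

For the last claim, choose a prime $\fp$ with $v_\fp(\fa)<0$. Let $\fb$ be the smallest divisor containing $A,\fa,\ldots,\fa^{m-1}$. Then $\Gamma(\fb)$ contains $1,u,\ldots,u^{m-1}$. It does not contain $u^m$, by \eqref{eq:gen}, since $v_\fp(\fb)=(m-1)v_\fp(\fa)$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $\fa\in\Div^0$ has a generator $u$ which commutes with $D_0$, then a positive power of $\fa$ is principal.
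\end{lemma}
\begin{proof}
We may assume $\fa\neq A$. In the notation of Lemma \ref{lem:index} we have $u\in C$, so $u$ is algebraic over $Z$, of degree $n$ say. Let $z$ be its norm from $Z[u]$ to $Z$. We show that $(z)=\fa^n$.

The ring $S=\bigcup_{\fb\in\Div}\Gamma(\fb)$ contains $Z$ and has ring of fractions $\KK$, so its center is $Z$. It is simple. Indeed, a non-zero ideal meets some $R_\fx$ non-trivially, so by Theorem \ref{thm:ded} it contains some $\Gamma(\fb)$ with $\deg\fb\leq0$. It then contains $\Gamma(\fb)\Gamma(\fb^{-1}\fx^{-m})=\Gamma(\fx^{-m})\ni1$ for $m\gg0$.

By the density theorem for the simple $S$-bimodule $S$, there are maps
\[\pi_j(q)=\sum_la_{jl}\,q\,b_{jl}\qquad(a_{jl},b_{jl}\in S)\]
with $\pi_j(u^i)=\delta_{ij}$ for $0\leq i,j<n$. Choose $\fc$ so that $\Gamma(\fc)$ contains $1,u,\ldots,u^{n-1}$ and all the $a_{jl}$ and $b_{jl}$. For any $m\in\Z$, multiplication by $u^m$ on $Z[u]$ has matrix entries $\pi_j(u^{m+i})\in\Gamma(\fa^m\fc^3)$. Its determinant $z^m$ therefore lies in $\Gamma(\fa^{mn}\fc^{3n})$. By \eqref{eq:gen},
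\[m\,v_\fp((z))\geq mn\,v_\fp(\fa)+3n\,v_\fp(\fc)\]
for every prime $\fp$. Letting $m\to\pm\infty$ gives $v_\fp((z))=n\,v_\fp(\fa)$.
\end{proof}

\begin{propn}\label{prop:three}
If there are three distinct primes, then $Z\neq k$. If $Z\neq k$, then every $\fa\in\Div^0$ has a positive power which is principal.
\end{propn}
\begin{proof}
For $\fc\in\Div^0$ the $D_0$-bimodule $\Gamma(\fc)$ is simple. An isomorphism $\Gamma(\fc)\to\Gamma(\fc')$ takes a generator $u$ to a generator $u'$ which induces the same automorphism of $D_0$. Then $u'u^{-1}$ commutes with $D_0$. So by Lemma \ref{lem:norm},
\begin{equation}\label{eq:iso}
\Gamma(\fc)\cong\Gamma(\fc')\ \Longrightarrow\ \text{a positive power of $\fc'\fc^{-1}$ is principal.}
\end{equation}
Given $\fa,\fb\in\Div^0$, choose an effective $\fx$ with $\fa,\fb\subset\fx^{-1}$. The $(m+1)^2$ bimodules $\Gamma(\fa^i\fb^j)$ with $0\leq i,j\leq m$ lie in $\Gamma(\fx^{-2m})$, which has dimension $2m\deg\fx+1$. For large $m$ their sum is not direct.

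If there are three primes, we can choose $\fa$ and $\fb$ to be multiplicatively independent. Two of these simple bimodules must be isomorphic, so \eqref{eq:iso} gives a non-trivial principal divisor. Hence $Z\neq k$.

Now let $z\in Z\setminus k$, let $\fb=(z)$, and let $\fa$ be arbitrary. For fixed $i$, the sum of the $\Gamma(\fa^i\fb^j)=\Gamma(\fa^i)z^j$ is direct by Lemma \ref{lem:index}, and it is isotypic of type $\Gamma(\fa^i)$. So $\Gamma(\fa^i)\cong\Gamma(\fa^{i'})$ for some $i\neq i'$, and \eqref{eq:iso} applies again.
\end{proof}

\subsection{The field of constants}
\begin{lemma}\label{lem:disj}
If $F\neq Z_0,Z_1$, then $Z_0$ and $Z$ are linearly disjoint over $k$.
\end{lemma}
\begin{proof}
Take $\zeta_1,\ldots,\zeta_n\in Z$. For $i=0,1$, let $N_i\subset Z_i^n\subset F^n$ be the space of tuples $(a_j)$ with $\sum a_j\zeta_j=0$ in $Q_{ii}$. We claim that $N_0\subset FN_1$.

By Lemma \ref{lem:F} we have $F=Z_1\oplus Z_1f$ for some $f$. Let $(a_j)\in N_0$, and write $a_j=b_j+c_jf$ with $b_j,c_j\in Z_1$. Put $b=\sum b_j\zeta_j$ and $c=\sum c_j\zeta_j$ in $Q_{11}$. Then
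\[0=\sum_j(a_jv)\zeta_j=vb+(fv)c\qquad\text{for all }v\in V.\]
Suppose $c\neq0$. Then $c$ is invertible by Lemma \ref{lem:growth}, and $fv=vt$ with $t=-bc^{-1}$. By Lemma \ref{lem:sat} we have $t\in D_1$. As $t$ commutes with $D_1$, we get $f=t\in Z_1$, a contradiction. So $c=0$, and then $b=0$. This proves the claim. The mirror argument gives $N_1\subset FN_0$.

Now suppose the $\zeta_j$ are independent over $k$ and $N_0\neq0$, with $n$ minimal. Then $N_0$ is spanned by a single tuple $(1,a_2,\ldots,a_n)$. By the two inclusions, $N_1$ contains a non-zero tuple $(b_j)$, and $b_j=b_1a_j$ for all $j$. Hence $a_j\in Z_0\cap Z_1=k$, contradicting independence.
\end{proof}

\subsection{The dichotomy}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion was proved in Section 3. If $Z=k$, then (a) follows from Proposition \ref{prop:three} and Theorem \ref{thm:ded}.

Suppose $z\in Z\setminus k$, and apply Lemma \ref{lem:index} with $u=z$. Then $E=D_0(z)$ has center $Z_0(z)$, and $C$ contains $Z_0$ and $Z$. If $F$ equals $Z_0$ or $Z_1$, then $[Z_0:k]\leq4$ by Lemma \ref{lem:F}. Otherwise $[Z_0:k]\leq[C:Z]<\infty$ by Lemma \ref{lem:disj}. The ring $E\otimes_{Z_0(z)}C$ is simple, so it embeds in $\KK$, and therefore $[C:Z_0(z)]<\infty$. Hence $Z$ is finite over $k(z)$.

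By \eqref{eq:gen}, each map $\zeta\mapsto v_\fp((\zeta))$ is a valuation of $Z$ which is trivial on $k$. There are at least two primes, as $(z)\neq A$. For $\fp\neq\fp'$, a power of $\fp^{\deg\fp'}(\fp')^{-\deg\fp}$ is principal by Proposition \ref{prop:three}. So these valuations are non-trivial and pairwise inequivalent. Suppose some place of $Z/k$ did not occur among them. By Riemann--Roch there is a non-constant $\zeta\in Z$ with no pole at any other place. Then $(\zeta)$ is effective of degree 0, so $\zeta\in k$, a contradiction. Thus primes correspond bijectively to places. In particular there are infinitely many.

Finally, let $\fx\neq A$ be effective. Using a prime which does not divide $\fx$, Proposition \ref{prop:three} gives a new $z\in Z$ with $(z)=\fy\fx^{-m}$, where $m>0$ and $\fy$ is effective and coprime to $\fx$. Put $U_n=\Gamma(\fx^{-mn})$ and $d=m\deg\fx$. For $n\geq1$, the intersection $U_n\cap zU_n=\Gamma(\fy\fx^{-mn})$ has dimension $(n-1)d+1$. So $U_n+zU_n$ has dimension $(n+1)d+1$, and equals $U_{n+1}$. Hence $U_1$ generates $R_\fx$ as a $D_0[z]$-module.
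\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $x$ is a normal family of degree $2n$, then $D_0x_0$ is a line in $A_{0,2n}$. Together with Lemma \ref{lem:bound}, this proves the first statement. In case (b), take $z\in Z\setminus k$ and a normal family $x$ of even degree with $zx\in A$. Then $D_0x_0$ and $D_0zx_0$ are distinct isomorphic lines.

Conversely, let $a$ and $b$ be corresponding generators of distinct isomorphic lines. Then $u=ab^{-1}$ commutes with $D_0$ and is not in $D_0$. By Lemma \ref{lem:bound} there is a normal family $x$ with $x_0\in bA$, and so $u\in\Gamma(\fx^{-1})$ for $\fx=xA$.

Suppose the powers of $u$ were dependent over $D_0$. Then $D'=D_0[u]$ is a division ring with $\dim_{D_0}D'\geq2$, contained in some $\Gamma(\fx^{-m})$. The module $N=D'e_0A$ lies in $e_0\fx^{-m}$, which is free of rank 1. After conjugating by a generator of this module, Lemma \ref{lem:growth} gives $\dim_{D_0}N_j\geq2(j-c)\rho_j$ for $j\gg0$. But $(\fx^{-m})_{0j}$ has left dimension only $(j+m\deg\fx+1)\rho_j$.

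So the powers of $u$ are independent, and $u$ is transcendental over $k$. By Lemma \ref{lem:index} it is algebraic over $Z$. Hence $Z\neq k$.
\end{proof}

\section{Algebraicity}
We now prove Theorem \ref{thm:point}, and then give examples which show that the results are sharp.

\subsection{The primes lie on the point scheme}
The next result generalises \cite[Proposition 5.8]{Ry}.

\begin{propn}\label{prop:all}
If $[Z_0:k]=\infty$, then $F\neq Z_0,Z_1$ and every prime divides $\fg$.
\end{propn}
\begin{proof}
The first claim follows from Lemma \ref{lem:F}. Suppose a prime $\fp$ of degree $n$ does not divide $\fg$. Let $y\in A_{0,2n}$ generate $e_0\fp^2$, and define an automorphism $\beta$ of $D_0$ by $yb=\beta(b)y$. The element $u=y(g_0g_2\cdots g_{2n-2})^{-1}$ generates the non-trivial divisor $\fp^2\fg^{-n}\in\Div^0$. By Proposition \ref{prop:g} it also satisfies $ub=\beta(b)u$.

Let $F$ act on each $\overline A_{0j}$, $j>0$, through the first tensor factor. This action is faithful and commutes with right multiplication. For $b\in Z_0$, the relations \eqref{eq:rel} give
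\[\overline yb=w(b)\overline y,\qquad w=\tau_1\tau_2\cdots\tau_{2n-1}.\]
So $\beta(b)-w(b)\in F$ kills $\overline y\,\overline A$. Since $\fp^2\cap\fg=\fp^2\fg$, a dimension count using \eqref{eq:dim} shows that $\overline y\,\overline A$ contains $\overline A_{0j}$ for $j\gg0$. Hence $\beta=w$ on $Z_0$.

The word $w$ is a palindrome in $\tau_0$ and $\tau_1$, so $w^2=1$. The fixed field $Z_0^\beta$ therefore has index at most 2 in $Z_0$. It commutes with $D_0$ and $u$, so $[Z_0^\beta:k]<\infty$ by Lemmas \ref{lem:index} and \ref{lem:disj}. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
The first statement follows from Propositions \ref{prop:g} and \ref{prop:all} and Theorem \ref{thm:ded}. If $D_0$ is finite over $Z_0$ and $V$ is non-algebraic, then $[Z_0:k]=\infty$. So the first statement applies, and case (a) holds by Theorem \ref{thm:main}.

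Suppose $V$ is algebraic. Lemma \ref{lem:bound} gives an effective divisor $\fx\neq A$. For any such $\fx$, the domain $R_\fx$ is a finitely generated $k$-algebra of Gelfand--Kirillov dimension 1. As in \cite{Ry}, the Small--Stafford--Warfield theorem \cite{SSW} shows that it is finite over its center. Since $R_\fx$ is infinite-dimensional over $k$, we have $Z\neq k$, so (b) holds.
\end{proof}

\subsection{Examples}\label{sec:ex}
\begin{ex}
If $V$ is simple and non-algebraic and $D_0$ is finite over its center, then $\fg$ is the only prime, since a prime of degree 1 would give a proper subbimodule of $V$. This happens in type $(1,4)$ as well as in type $(2,2)$. Let $D_1$ be the quaternion division algebra $(t^2,-1)$ over $\mathbb R(t^2)$. It contains $\mathbb R(t)$, and hence also $D_0=\mathbb R((t-1)^2)$. The bimodule $V={}_{D_0}(D_1)_{D_1}$ has type $(1,4)$, and $k=\mathbb R$.
\end{ex}

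The other examples come from linear difference and differential equations. Let $L$ be a field with an automorphism $\alpha$ of infinite order, or a field of characteristic 0 with a derivation $\partial\neq0$. Let $D$ be the ring of fractions of $L[t;\alpha]$ or $L[t;\partial]$. Expanding in powers of $t^{-1}$ shows that $L$ is its own centraliser in $D$.

For a finite-dimensional difference or differential module $W$ over $L$, put $\Phi(W)=W\otimes_LD$. Let $t$ act on the left by
\[t(w\otimes d)=\alpha(w)\otimes td\qquad\text{or}\qquad t(w\otimes d)=\partial(w)\otimes d+w\otimes td.\]
The polynomial elements of $\Phi(W)$ form a free module of rank $\dim W$ over the skew polynomial ring on either side. So $\Phi(W)$ is a $D$-bimodule of dimension $\dim W$ on both sides. The functor $\Phi$ is exact and respects tensor products, hence also duals. Thus, for $\dim W=2$, the bimodule $V=\Phi(W)$ is tame, and $A_{ij}$ is obtained by applying $\Phi$ to $\Sym^{j-i}W$ twisted by a power of $\det W$.

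\begin{lemma}\label{lem:ricc}
For $V=\Phi(W)$, the effective divisors of degree $n$ correspond bijectively, and compatibly with divisibility, to the one-dimensional submodules of $\Sym^nW$.
\end{lemma}
\begin{proof}
Let $N$ be a subbimodule of some $\Phi(U)$. Fix an $L$-basis of $U$, and take the reduced echelon basis of $N$ as a right $D$-space. For a member $\nu$ of this basis and $a\in L$, the element $a\nu-\nu a\in N$ has zero pivot coordinates, so it vanishes. Hence the coordinates of $\nu$ lie in $L$, and $N=\Phi(U')$ for a submodule $U'\subset U$.

In particular, an effective divisor $\fx$ of degree $n$ has $\fx_{0n}=\Phi(Lf)$ for a submodule $Lf\subset\Sym^nW$. This component determines $\fx$, since two divisors sharing it have an intersection of degree $n$. Conversely, the multiples of such an $f$ define an ideal of $A$ which is saturated on both sides.
\end{proof}

In the differential case the primes are therefore the finite orbits of the differential Galois group on the projective line. For these bimodules, Theorem \ref{thm:main} reflects the classical division into cases which underlies Kovacic's algorithm \cite{Ko}.

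\begin{ex}
Let $L=\mathbb C(s)$ with $\partial=d/ds$, so $D$ is the ring of fractions of the Weyl algebra. Let $W$ be the module of the Airy equation $y''=sy$. Its differential Galois group is $\mathrm{SL}_2(\mathbb C)$ (see \cite{Ko}), so every $\Sym^nW$ is irreducible. Hence there are no primes, and $\PP^{nc}(V)$ has no point scheme.
\end{ex}

\begin{ex}
Let $q>1$ be a power of a prime $p$. Let $L=\mathbb F_p(c,a_i,b_i\mid i\in\Z)$ be a rational function field, with
\[\alpha(a_i)=a_{i+1},\qquad\alpha(b_i)=b_{i+1},\qquad\alpha(c)=a_0^qc+b_0^q.\]
Let $W$ have basis $w,w'$ with $\alpha(w)=a_0w+b_0w'$ and $\alpha(w')=w'$. The irreducible forms $w'$ and $w^q-cw'^q$ span submodules, so they give primes of degrees $1$ and $q$.

A third prime would give a form $f$ of degree $n>0$, monic in $w$ and coprime to $w^q-cw'^q$, with $\alpha(f)=a_0^nf$. Then $\lambda=f(c^{1/q},1)^q\in L^\times$ satisfies $\alpha(\lambda)=a_0^{nq}\lambda$. Applying $\alpha^{-1}$ to this equation shows that $\lambda$ cannot involve a variable of largest index $i\geq0$. The equation itself shows that $\lambda$ cannot involve a variable of smallest index $i<0$. So $\lambda\in\mathbb F_p(c)$. Then $\alpha(\lambda)$ does not involve $b_0$, so $\lambda$ is constant, which is absurd.

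Thus there are exactly two primes, of total degree $q+1$. The bound of 2 on the total degree in Theorem \ref{thm:point} therefore does not extend to all of case (a), although the bound on the number of primes does.
\end{ex}

\end{document}
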